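\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathcal{S}}

\title[Forest-like permutations: a short proof]{A short proof of the characterization\\ of forest-like permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Order the points $(i,\pi(i))$ of a permutation $\pi$ coordinatewise, and let $G_\pi$ be the Hasse diagram of this order. Bousquet-M\'elou and Butler proved that $G_\pi$ is a forest exactly when a certain linear map is onto, and exactly when $\pi$ avoids $1324$ and $21\bar354$. Their theorem determines which Schubert varieties are locally factorial.

We prove it in about a page, using only the definitions. The main step is that a cycle has to leave a certain quadrant, and that the two sides of this quadrant give the two patterns. The same argument yields an explicit spanning forest of $G_\pi$ for every $\pi$.
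\end{abstract}

\maketitle

\section{Introduction}

Fix a permutation $\pi\in\Sn_n$, and write $i\prec j$ when $i<j$ and $\pi(i)<\pi(j)$. This is a partial order on $\{1,\ldots,n\}$. Let $G_\pi$ be its Hasse diagram, seen as an undirected graph: two vertices $i<j$ are adjacent when $i\prec j$ and no $k$ satisfies $i\prec k\prec j$. We draw the vertex $i$ at the point $(i,\pi(i))$, as in Figure~\ref{fig:example}. Following~\cite{BB}, we call $\pi$ \emph{forest-like} when $G_\pi$ has no cycle.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.5]
\draw (1,3)--(3,5) (2,1)--(3,5) (3,5)--(6,6) (4,4)--(6,6) (5,2)--(6,6);
\draw[dashed] (1,3)--(4,4) (2,1)--(4,4) (2,1)--(5,2);
\foreach \x/\y in {1/3,2/1,3/5,4/4,5/2,6/6}
  {\fill (\x,\y) circle (4pt); \node at (\x,0.1) {\small $\x$};}
\end{tikzpicture}
\end{center}
\caption{The graph $G_\pi$ for $\pi=3\,1\,5\,4\,2\,6$. Three of its eight edges are dashed, for use in Section~\ref{sec:spanning}.}
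\label{fig:example}
\end{figure}

Let $e(\pi)$ be the number of edges of $G_\pi$. The linear map $L_\pi:\Z^{n-1}\to\Z^{e(\pi)}$ takes $(\alpha_1,\ldots,\alpha_{n-1})$ to the vector $\beta$ whose coordinate at the edge $ij$, with $i<j$, is
\begin{equation}\label{eq:linear}
\beta_{ij}=\alpha_i+\alpha_{i+1}+\cdots+\alpha_{j-1}.
\end{equation}

The purpose of this note is to give a short proof of the main theorem of~\cite{BB}.

\begin{theorem}[Bousquet-M\'elou and Butler]\label{thm:main}
Let $\pi\in\Sn_n$. Each of the following conditions implies the other two:
\begin{itemize}
\item[(1)] $G_\pi$ is a forest;
\item[(2)] $L_\pi$ maps $\Z^{n-1}$ onto $\Z^{e(\pi)}$;
\item[(3)] $\pi$ avoids both $1324$ and $21\bar354$.
\end{itemize}
\end{theorem}

Let us spell out condition (3). Four indices $p<q<r<s$ form an \emph{occurrence of $1324$} if $\pi(p)<\pi(r)<\pi(q)<\pi(s)$, and an \emph{occurrence of $2143$} if $\pi(q)<\pi(p)<\pi(s)<\pi(r)$. To avoid $1324$ is to have no occurrence of it. To avoid $21\bar354$ is to have, for each occurrence $(p,q,r,s)$ of $2143$, a \emph{middle point}, that is, an index $t$ with
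\[
q<t<r\qquad\text{and}\qquad \pi(p)<\pi(t)<\pi(s).
\]

Theorem~\ref{thm:main} has its origin in Schubert geometry. By a result of Woo and Yong~\cite[Prop.~2]{WY}, condition (2) says that the Schubert variety indexed by $\pi$ is locally factorial, and the equivalence of (2) and (3) was their conjecture. The proof in~\cite{BB} passes through a fourth condition, the success of an algorithm that sorts the edges. Lee and Masuda~\cite[Appendix]{LM} later gave another proof of $(1)\Leftrightarrow(3)$, stated for the complementary patterns $4231$ and $45\bar312$. Like ours, it deals directly with cycles. Condition (2) has been studied for other root systems by Enomoto~\cite[Appendix~A]{Enomoto} and by Li, Rietsch and Yang~\cite{LRY}. The enumeration of forest-like permutations, which is the second topic of~\cite{BB}, was simplified by Bevan~\cite[Chap.~12]{Bevan} and is not treated here.

Two ingredients of our proof are borrowed. The extremal edge $ac$ of Lemma~\ref{lem:cycle} is chosen as in~\cite[Lemma~6]{BB}, and Lemma~\ref{lem:linear} is a classical property of incidence matrices (see for instance~\cite{Biggs}), which we reprove. Our main contribution is to cut the cycle along the boundary of a quadrant with corner $c$. An edge that leaves this quadrant, taken together with $ac$, already is a forbidden pattern.

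\medskip
\noindent{\bf Remark.}
There is now also a geometric route to $(2)\Leftrightarrow(3)$, which is much longer. A recent preprint of Dou~\cite{Dou} shows that local factoriality can be tested at the generic points of the singular locus. As noted in~\cite{BB}, the results of Cortez~\cite{Cortez} and Manivel~\cite{Manivel} identify this generic condition with (3).

\medskip
The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:characterization}, which relies on none of the results above. In Section~\ref{sec:comments} we compare it with the earlier proofs and show what it gives for an arbitrary permutation.

\section{Characterization of forest-like permutations}\label{sec:characterization}

We prove $(1)\Rightarrow(3)$, then $(3)\Rightarrow(1)$, and finally $(1)\Leftrightarrow(2)$. The three arguments are independent of one another.

\subsection{Paths in a forest}

Call a path of $G_\pi$ \emph{increasing} if its successive vertices satisfy $i_0\prec i_1\prec\cdots\prec i_k$. Whenever $i\prec j$, a longest chain from $i$ to $j$ is such a path.

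\begin{lemma}\label{lem:forest}
If $G_\pi$ is a forest, then $\pi$ avoids $1324$ and $21\bar354$.
\end{lemma}

\begin{proof}
An occurrence $(p,q,r,s)$ of $1324$ would give two increasing paths from $p$ to $s$, one through $q$ and one through $r$. They would be distinct, since $q$ and $r$ are incomparable. This cannot happen in a forest.

Now let $(p,q,r,s)$ be an occurrence of $2143$, so that $p,q\prec r,s$. Let $t$ be the last vertex common to the increasing paths from $p$ to $r$ and from $p$ to $s$. Their portions from $t$ onwards form the unique path between $r$ and $s$, so every walk from $r$ to $s$ visits $t$. In particular, $t$ lies on one of the increasing paths from $q$ to $r$ and from $q$ to $s$. Hence $p,q\preceq t\preceq r,s$. These relations are strict, because $p$ and $q$ are incomparable, and so are $r$ and $s$. Thus $t$ is a middle point.
\end{proof}

\subsection{Leaving a quadrant}

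We come to the main step, which is illustrated in Figure~\ref{fig:exit}.

\begin{lemma}\label{lem:cycle}
If $G_\pi$ has a cycle, then $\pi$ contains $1324$ or $21\bar354$.
\end{lemma}

\begin{proof}
Let $a$ be the leftmost vertex of the cycle, and let $b<c$ be its two neighbours on the cycle. Then $a\prec b$ and $a\prec c$. Since $ac$ is an edge, $b\not\prec c$, so $b$ lies in the quadrant
\[
Q=\{i:\ i<c \text{ and } \pi(i)>\pi(c)\}.
\]
Follow the cycle from $b$ to $c$ without passing through $a$. As $c\notin Q$, some step goes from a vertex $u\in Q$ to a vertex $v\notin Q$. Both are to the right of $a$.

\emph{Case $u\prec v$.} Here $\pi(v)>\pi(u)>\pi(c)$, so $v\notin Q$ forces $v>c$. Hence $(a,u,c,v)$ is an occurrence of $1324$.

\emph{Case $v\prec u$.} Here $a<v<u<c$, so $v\notin Q$ forces $\pi(v)<\pi(c)$, and then $\pi(v)<\pi(a)$ because $ac$ is an edge. Hence $(a,v,u,c)$ is an occurrence of $2143$. It has no middle point, again because $ac$ is an edge.
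\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\fill[black!12] (0.4,2) rectangle (3,4.7);
\draw[dotted] (0.4,2)--(3,2)--(3,4.7);
\node at (0.9,4.2) {$Q$};
\draw[thick] (1,1)--(3,2) (2,3)--(4,4);
\foreach \x/\y in {1/1,2/3,3/2,4/4} {\fill (\x,\y) circle (3pt);}
\node[left] at (1,1) {$a$};
\node[left] at (2,3) {$u$};
\node[right] at (3,2) {$c$};
\node[right] at (4,4) {$v$};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[black!12] (0.4,3) rectangle (4,4.7);
\draw[dotted] (0.4,3)--(4,3)--(4,4.7);
\node at (0.9,4.2) {$Q$};
\draw[thick] (1,2)--(4,3) (2,1)--(3,4);
\foreach \x/\y in {1/2,2/1,3/4,4/3} {\fill (\x,\y) circle (3pt);}
\node[left] at (1,2) {$a$};
\node[right] at (2,1) {$v$};
\node[left] at (3,4) {$u$};
\node[right] at (4,3) {$c$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Leaving $Q$ through its right side gives $1324$. Leaving it through its bottom side gives $21\bar354$.}
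\label{fig:exit}
\end{figure}

\subsection{The linear map}

The last step is valid for any graph on $\{1,\ldots,n\}$.

\begin{lemma}\label{lem:linear}
The map $L_\pi$ is onto if and only if $G_\pi$ is a forest.
\end{lemma}

\begin{proof}
Every $\alpha\in\Z^{n-1}$ can be written as $\alpha_\ell=h_{\ell+1}-h_\ell$ with $h\in\Z^n$, and then~\eqref{eq:linear} reads $\beta_{ij}=h_j-h_i$. So $L_\pi$ is onto exactly when the differences of $h$ along the edges can be prescribed at will. In a forest they can: set $h=0$ at one vertex of each component, and work outwards. On a cycle they cannot: if the difference is $0$ along all its edges but one, then it is $0$ along that one too.
\end{proof}

Lemmas~\ref{lem:forest}, \ref{lem:cycle} and~\ref{lem:linear} together prove Theorem~\ref{thm:main}.

\section{Final comments}\label{sec:comments}

\subsection{The earlier proofs}

In~\cite{BB}, an occurrence of a pattern is first tightened until two prescribed pairs of its points are edges (Lemma~4 there). A cycle and a linear dependence are then read off. Our Lemma~\ref{lem:forest} takes the occurrence as it comes.

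For the converse, the authors of~\cite{BB} introduce their sorting algorithm and relate it to each of the three conditions (Lemmas~5, 6 and~7 there). When the algorithm stops early, they choose $a$ and $c$ among the unsorted edges, take the rightmost point of $Q$, and examine a second edge that crosses the vertical line just after this point. That edge need not have an end in $Q$, so up to five points are in play, and four cases arise. In Lemma~\ref{lem:cycle} the pattern consists of the four ends of two edges, and there is one case for each pattern. The algorithm and the fourth condition are no longer needed.

Lee and Masuda~\cite{LM} first rule out triangles, and then distinguish cases in order to find four suitable vertices on the cycle. In Lemma~\ref{lem:cycle} the four vertices are fixed before any case is considered, and the direction of the edge $uv$ only tells which pattern they form.

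\subsection{A spanning forest}\label{sec:spanning}

The proof of Lemma~\ref{lem:cycle} also measures how far a permutation is from being forest-like. Call an edge $ac$ of $G_\pi$, with $a<c$, \emph{critical} if $\pi$ has an occurrence of $1324$ of the form $(a,u,c,v)$ or an occurrence of $2143$ of the form $(a,v,u,c)$. The critical edges of Figure~\ref{fig:example} are the dashed ones.

\begin{prop}
For every $\pi\in\Sn_n$, deleting the critical edges from $G_\pi$ leaves a forest with the same connected components as $G_\pi$. The cokernel of $L_\pi$ is a free abelian group, whose rank is the number of critical edges.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem:cycle} finds a critical edge on every cycle, so what remains is a forest.

List the edges by decreasing left end, breaking ties by increasing right end. Let $ac$ be critical, with $u$ and $v$ as in the definition. Then $a\prec u$, and $v$ is comparable with both $u$ and $c$. We can therefore walk from $a$ to $u$, then to $v$, then to $c$, along increasing paths or their reverses. The first edge of this walk is $ab$ for some $b\le u<c$, and all the later edges lie strictly to the right of $a$. So the walk only uses edges listed before $ac$. By induction along the list, the ends of every edge are connected in the forest.

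As in Lemma~\ref{lem:linear}, the differences of $h$ along the edges of the forest can be prescribed at will. By the previous paragraph, they determine the differences along the critical edges. Hence $\Z^{e(\pi)}$ is the direct sum of the image of $L_\pi$ and the group of vectors supported on the critical edges.
\end{proof}

\end{document}
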